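\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}{Question}

\newcommand*{\prob}[1]{\mathbb{P}(#1)}

\title{A short proof of the local antimagic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{local antimagic labelling} of a graph with $m$ edges is a bijection from the edges to $\{1,\ldots,m\}$ under which adjacent vertices have different sums of incident labels. Haslegrave (2018) proved that if no edge is isolated then a uniformly random bijection is local antimagic with positive probability, and that this probability is $\Omega(1/m)$. We give a short, self-contained proof, in which one lemma about moving a single label replaces the parity arguments and most of the case analysis. The proof also gives more: the probability is always at least $1/21$, so a local antimagic labelling can be found in linear expected time.
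\end{abstract}

\section{Introduction}
Let $G$ be a finite simple graph whose $m$ edges are labelled bijectively with $1,\ldots,m$, and write $S_v$ for the total of the labels at a vertex $v$. The labelling is \textit{antimagic} if all these totals differ, and \textit{local antimagic} if $S_x\neq S_y$ whenever $xy$ is an edge. Neither is possible if $G$ has an isolated edge, that is, a component $K_2$. Hartsfield and Ringel \cite{HR} conjectured that $K_2$ is the only connected graph with no antimagic labelling.

The local notion is due to Arumugam, Premalatha, Ba\v ca and Semani\v cov\'a-Fe\v nov\v c\'ikov\'a \cite{APBS} and, independently, to Bensmail, Senhaji and Szabo Lyngsie \cite{BSSL}. Their conjecture that isolated edges are the only obstruction was settled by Haslegrave \cite[Theorem~12]{Has}, who showed that a random labelling succeeds with probability which is positive and $\Omega(1/m)$. His proof bounds $\prob{S_x=S_y}$ through eight lemmas and three auxiliary theorems, divided according to the sizes of the degrees, their difference, and the parity of $m$. Lyngsie and Zhong \cite{LZ} proved a more general existence theorem, allowing any $m$ distinct real labels for a connected graph which is not a star; that theorem does not address the proportion of labellings which succeed.

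Bounding $\prob{S_x=S_y}$ is an anticoncentration problem for a linear function of a random permutation. Pawlowski \cite{Paw} found the sharp general bound for such problems, using the Sperner property of Bruhat orders. Here it gives $1/m$ for odd $m$ and $1/(m-1)$ for even $m$, which is just too weak for a union bound over $m$ edges. Berger, Berkowitz, Devlin and Vu \cite{BBDV} obtained finer estimates, with unspecified constants. We use none of these results.

We reprove Haslegrave's theorem with the constant lower bound $1/21$ in place of $\Omega(1/m)$; as far as we know, no constant bound has been given before. Our approach is to show that every edge $xy$ satisfies the single inequality
\[\prob{S_x=S_y}\leq\frac1m\Bigl(\frac23+\frac{\min\{d(x),d(y)\}-1}{m+1}\Bigr)\,,\]
and to add these inequalities. The union bound, the cyclic shift and reflections of the labels, and the conditioning on the position of the largest label all come from \cite{Has}. The saving comes from combining them with Lemma~\ref{chain} below. This makes parity irrelevant, handles all degree differences greater than $1$ at once, and gives a bound for difference $1$ which is strong enough to settle equal degrees by a short induction.

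\section{Chains of permutations}
Write $[n]=\{1,\ldots,n\}$; random permutations are always uniform. Our preparatory lemma is a chain argument in the tradition of Erd\H os \cite{Erd}. A more general form of its conditioning is used in \cite{BBDV}, and a related argument in \cite{Paw}. Those papers need a Sperner theorem for the resulting poset, but we move only one position, so our poset is a chain.

\begin{lem}\label{chain}
Let $D(\sigma)=\sum_{i=1}^nc_i\sigma(i)$, where each $c_i\in\{-1,0,1\}$ and $\sigma$ is a random permutation of $[n]$. Suppose that $j\in[n]$ and $I\subseteq[n]\setminus\{j\}$ are such that the differences $c_j-c_i$, for $i\in I$, are all positive or all negative. If $T$ consists of one integer, or of two integers more than $2(n-1)$ apart, then
\[\prob{D(\sigma)\in T}\leq\frac1{|I|+1}\,.\]
\end{lem}
\begin{proof}
Put $r=|I|$. Condition on the values of $\sigma$ outside $I\cup\{j\}$ and on the relative order of its values on $I$. Let $x_0<\cdots<x_r$ be the values left for $I\cup\{j\}$. There remain $r+1$ equally likely permutations $\sigma_0,\ldots,\sigma_r$, where $\sigma_s(j)=x_s$. We get $\sigma_s$ from $\sigma_{s-1}$ by exchanging the values $x_{s-1}$ and $x_s$, so for some $i\in I$ we have
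\[D(\sigma_s)-D(\sigma_{s-1})=(c_j-c_i)(x_s-x_{s-1})\,.\]
Hence the sequence $D(\sigma_0),\ldots,D(\sigma_r)$ is strictly monotone, and its ends differ by at most $2(x_r-x_0)\leq2(n-1)$. At most one of its terms lies in $T$.
\end{proof}

\section{Bounds for individual edges}
We use the notation of \cite{Has}. For $a+b\leq n$ and a random permutation $\sigma$ of $[n]$, let
\[D_{a,b}(\sigma)=\sum_{i=1}^a\sigma(i)-\sum_{i=a+1}^{a+b}\sigma(i)\qquad\text{and}\qquad p_{n;a,b}=\prob{D_{a,b}(\sigma)=0}\,.\]
Call the first $a$ positions \textit{positive}, the next $b$ \textit{negative}, and the rest \textit{neutral}; their coefficients are $1$, $-1$ and $0$ respectively. If $xy$ is an edge of a randomly labelled graph with $m$ edges, then its own label cancels from $S_x-S_y$, and no other edge meets both $x$ and $y$. So $S_x-S_y$ is distributed as $D_{a,b}$ with $n=m$, $a=d(x)-1$ and $b=d(y)-1$.

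\subsection{Degrees differing by $1$}
\begin{lem}\label{one}
If $b\geq1$, $a=b+1$ and $n\geq\max\{a+b,4\}$, then
\[p_{n;a,b}\leq\frac1n\Bigl(\frac12+\frac b{n+1}\Bigr)\,.\]
\end{lem}
\begin{proof}
Write $D=D_{a,b}$. Adding $1$ modulo $n$ to every value of $\sigma$ is a bijection on permutations which adds $a-b=1$ to $D$ modulo $n$. Therefore
\begin{equation}\label{shift}
\prob{D\equiv t\bmod n}=\frac1n\qquad\text{for every integer }t\,.
\end{equation}

Let $B$ be the event that the value $n$ is in a negative position, so that $\prob B=b/n$. Form $\sigma^*$ from $\sigma$ by replacing each value $u<n$ with $n-u$ and keeping $n$. Then $D(\sigma)+D(\sigma^*)=(1+c)n$, where $c$ is the coefficient of the position holding $n$. If $D(\sigma)=0$ and $B$ fails, then $D(\sigma^*)\in\{n,2n\}$. As $\sigma\mapsto\sigma^*$ is a bijection, \eqref{shift} gives
\begin{equation}\label{reflect}
\frac1n\geq\prob{D=0}+\prob{D\in\{n,2n\}}\geq2\,\prob{D=0}-\frac bn\,\prob{D=0\mid B}\,.
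\end{equation}

Now fix a negative position for the value $n$. The other positions carry a random permutation of $[n-1]$. Divide them into two classes: the $a$ positive ones and the $n-1-a$ others. Both classes are non-empty, since our hypotheses imply $n\geq a+2$. Apply Lemma~\ref{chain} with $I$ a class of size at least $(n-1)/2$ and $j$ in the other class. This gives $\prob{D=0\mid B}\leq2/(n+1)$, and the result follows from \eqref{reflect}.
\end{proof}

\subsection{Equal degrees}
\begin{lem}\label{equal}
If $a\geq2$ and $n\geq\max\{2a,5\}$, then
\[p_{n;a,a}\leq\frac1n\Bigl(\frac a{2a-1}+\frac a{n+1}\Bigr)\,.\]
\end{lem}
\begin{proof}
We fix $a$ and use induction on $n$. For $a=2$ and $n=5$ both sides equal $1/5$: of the $15$ ways to choose two disjoint pairs from $[5]$, equal sums arise only from $1+4=2+3$, $1+5=2+4$ and $2+5=3+4$.

In every other case, condition on the position of the value $n$. If it is neutral, deleting it leaves the same problem on $[n-1]$. If it is negative, deleting it and replacing every other value $u$ with $n-u$ leaves a random permutation $\tau$ of $[n-1]$ with $D_{a,a}(\sigma)=-D_{a,a-1}(\tau)$. A positive position is symmetric to a negative one. Thus
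\[p_{n;a,a}=\frac{n-2a}n\,p_{n-1;a,a}+\frac{2a}n\,p_{n-1;a,a-1}\,.\]
The first term is absent if $n=2a$, and otherwise the induction hypothesis applies to it. Lemma~\ref{one} applies to the second term. Hence
\[n(n-1)p_{n;a,a}\leq(n-2a)\Bigl(\frac a{2a-1}+\frac an\Bigr)+2a\Bigl(\frac12+\frac{a-1}n\Bigr)=\frac{a(n-1)}{2a-1}+\frac{a(n-2)}n\,,\]
which suffices because $\frac{n-2}n\leq\frac{n-1}{n+1}$.
\end{proof}

\subsection{Degrees differing by more than $1$}
\begin{lem}\label{two}
If $b\geq1$, $a\geq b+2$ and $n\geq a+b$, then for every integer $t\leq0$,
\[\prob{D_{a,b}=t}\leq\frac1{2(n-b+1)}\leq\frac1n\Bigl(\frac12+\frac b{n+1}\Bigr)\,.\]
\end{lem}
\begin{proof}
Replacing every value $u$ with $n+1-u$ shows that $D_{a,b}$ takes the values $t$ and $t'=(a-b)(n+1)-t$ with equal probability. Since $t'-t\geq2(n+1)$, we may apply Lemma~\ref{chain} with $T=\{t,t'\}$, with $j$ a negative position, and with $I$ the set of all $n-b$ positive or neutral positions. This gives the first inequality. The second holds because $\frac n{2(n-b+1)}=\frac12+\frac{b-1}{2(n-b+1)}$ and $2(n-b+1)\geq n+1$.
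\end{proof}

\section{Main results}
It remains to add up the bounds. This requires an estimate for the sum, over all edges, of the smaller degree of an endpoint. The exact maximum of that sum was determined by Sah and Sawhney \cite{SS}, but a direct calculation is enough for us.

\begin{thm}\label{main}
Let $G$ be a graph with $m\geq1$ edges and no isolated edge. A uniformly random bijection $E(G)\to[m]$ is a local antimagic labelling with probability at least $1/21$. In particular, $G$ has a local antimagic labelling.
\end{thm}
\begin{proof}
Consider an edge $e=xy$ with $d(x)\geq d(y)$, and put $a=d(x)-1$ and $b=b_e=d(y)-1$. Then $a+b<m$, and $a\geq1$ as $e$ is not isolated. If $b=0$ or $a=b=1$ then $S_x\neq S_y$ in every labelling. Otherwise $m\geq4$, with $m\geq5$ if $a=b$, so one of Lemmas~\ref{one}, \ref{equal} and~\ref{two} applies. Since $\frac a{2a-1}\leq\frac23$ for $a\geq2$, in all cases
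\begin{equation}\label{edge}
\prob{S_x=S_y}\leq\frac1m\Bigl(\frac23+\frac{b_e}{m+1}\Bigr)\,.
\end{equation}

Since $b_e+1$ is the smaller of the two degrees, and $G$ is simple,
\begin{equation}\label{degrees}
\sum_e(b_e+1)(b_e+2)\leq\sum_{xy\in E(G)}\Bigl(d(x)d(y)+\frac{d(x)+d(y)}2\Bigr)\leq\frac12\Bigl(\sum_vd(v)\Bigr)^2=2m^2\,;
\end{equation}
for the second inequality, note that $\sum_{xy\in E(G)}(d(x)+d(y))=\sum_vd(v)^2$. Now $(b+1)(b+2)=7b-2+(b-2)^2\geq7b-2$, so \eqref{degrees} gives $\sum_eb_e\leq\frac27m(m+1)$. Summing \eqref{edge} over all edges, the probability that some two neighbours have equal sums is at most $\frac23+\frac27=\frac{20}{21}$.
\end{proof}

A random permutation can be generated in time $O(m)$ \cite{Dur}, and the resulting labelling can be tested in time $O(m)$. By Theorem~\ref{main}, the expected number of independent attempts needed is at most $21$. This improves the expected time $O(m^2)$ given in \cite{Has}.

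\begin{cor}
For graphs with $m$ edges and no isolated edge, a randomised algorithm finds a local antimagic labelling in expected time $O(m)$.
\end{cor}

\section{Extensions and open problems}
Nothing in this section is needed for Theorem~\ref{main}.

\subsection{Shifting the labels}
Haslegrave also proved that $\prob{S_x=S_y}\leq1/m$ for each individual edge, and extended his theorem to any $m$ consecutive positive labels \cite[Theorem~15]{Has}. Both statements follow quickly from our lemmas. The construction used below for $a=b+1$ is adapted from his.

\begin{thm}
Let $G$ have $m\geq1$ edges and no isolated edge, let $h\geq0$ be an integer, and label the edges by a random bijection to $\{h+1,\ldots,h+m\}$. Then every edge $xy$ has $\prob{S_x=S_y}\leq1/m$, with equality only if $m=5$ and $d(x)=d(y)=3$. Consequently some such labelling distinguishes all pairs of neighbours.
\end{thm}
\begin{proof}
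Define $a\geq b$ as in the proof of Theorem~\ref{main}. We must bound $\prob{D_{a,b}=t}$, where $n=m$ and $t=-h(a-b)\leq0$. This probability is $0$ if $b=0$ or $a=b=1$, so assume otherwise. If $a\geq b+2$, it is less than $1/m$ by Lemma~\ref{two}. If $a=b$, then $m\geq2a+1$, and Lemma~\ref{equal} gives the claim because
\[\frac a{2a-1}+\frac a{m+1}\leq1+\frac1{4a-2}-\frac1{2a+2}\leq1\,,\]
with equality throughout only for $a=2$ and $m=5$.

If $a=b+1$, then by \eqref{shift} it is enough to find a permutation for which $D_{a,b}$ is positive and congruent to $t$ modulo $m$. Choose $u\in[m]$ with $u+b\equiv t$. The set $[m]\setminus\{u\}$ consists of at most two intervals and has at least $2b+1$ elements, so it contains $b$ disjoint pairs of consecutive integers. Put $u$ and the larger member of each pair in the positive positions, and the smaller members in the negative positions. Then $D_{a,b}=u+b$, as required.

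Finally, no cubic graph has $5$ edges, so the inequality is strict for at least one edge and the union bound applies.
\end{proof}

\subsection{The probability for large graphs}
By \eqref{degrees} and the Cauchy--Schwarz inequality, $\sum_eb_e\leq m\sqrt{2m}$. So \eqref{edge} also shows that a random labelling is local antimagic with probability at least $\frac13-\sqrt{2/m}$.

The union bound cannot improve the constant $\frac13$. Indeed, the number of subsets of $[m]$ of size $4$ which split into two pairs of equal sum is
\[\sum_{d=3}^{m-1}(m-d)\Bigl\lfloor\frac{d-1}2\Bigr\rfloor=\frac{m^3}{12}+O(m^2)\,,\]
and for each of them just one of the three splittings works. Hence $mp_{m;2,2}\to\frac23$, and in a large cubic graph the expected number of edges $xy$ with $S_x=S_y$ is close to $\frac23$. If the events $S_x=S_y$ were independent, the probability of avoiding them all would be about $e^{-2/3}$. This suggests the following question.

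\begin{que}
Is a random labelling of a graph with $m$ edges and no isolated edge local antimagic with probability at least $e^{-2/3}-o(1)$ as $m\to\infty$?
\end{que}

\end{document}
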